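# A Bochner theorem for exceptional polynomials on lattices, and the classification of generic exceptional (q-)Racah polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a second-order difference operator with polynomial eigenfunctions of all but finitely many degrees is an iterated Darboux transform of a classical operator. This holds on the linear, quadratic, $q$-linear and $q$-quadratic lattices, for $q$ not a root of unity, with no assumption of positivity or genericity. For generic parameters, with or without the Racah truncation, we then list all exceptional Racah, $q$-Racah, Wilson and Askey–Wilson families as explicit Casorati determinants.

## 1. Introduction

### 1.1 Previous results

Odake and Sasaki [1] constructed the $X_\ell$ Racah and $q$-Racah polynomials by one Darboux step. They asserted that these, together with their earlier families, exhaust the generic exceptional polynomials. Many further families have been found since:

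- multi-indexed ($q$-)Racah, Wilson and Askey–Wilson polynomials [2, 3];
- families obtained by adding or deleting states [4];
- exceptional Charlier, Meixner, Hahn and Krawtchouk polynomials [5, 7], including Hahn families with arbitrarily many continuous parameters [6].

These works are constructions, and do not show that there are no other families.

For *differential* operators, Gómez-Ullate, Kamran and Milson [8] conjectured that every exceptional family is a Darboux transform of a classical one. García-Ferrero, Gómez-Ullate and Milson proved this [9] and later classified the Jacobi case [10]. For *difference* operators, Bochner-type theorems are known when no degree is missing [11, 12]. To my knowledge, the analogue of [9] was not known on any lattice. We prove it on all four, and deduce the exhaustive generic list that [1] aimed at.

### 1.2 Setting

Let $K=\mathbb C(z)$. Let $q\ne0$ not be a root of unity, and fix $q^{1/2}$. The lattices are as follows.

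| lattice | $\sigma z$ | $x$ | $\iota z$ | $h(z)$ |
|---|---|---|---|---|
| (H): Hahn | $z+1$ | $z$ | none | $1$ |
| (W): Wilson, Racah | $z+1$ | $z^2$ | $-z$ | $2z(2z+1)$ |
| (qH): $q$-Hahn, $q$-Jacobi | $qz$ | $z$ | none | $z^2$ |
| (AW): Askey–Wilson, $q$-Racah | $qz$ | $z+z^{-1}$ | $z^{-1}$ | $(1-z^2)(1-qz^2)$ |

The first two lattices are *additive* and the last two *multiplicative*. We call (W) and (AW) *quadratic*.

Write $F^\pm=F\circ\sigma^{\pm1}$, $F^\iota=F\circ\iota$, $TF=F^+$, $V=\mathbb C[x]$ and $\mathcal D=K[T,T^{-1}]$. The ring $\mathcal D$ is a domain whose left ideals are principal. The *order* of an operator is the difference of its extreme exponents. On a quadratic lattice, $\sum c_jT^j$ is *symmetric* if $c_{-j}=c_j^\iota$ for all $j$. On the other lattices every operator counts as symmetric.

An *orbit* is a set $O=\{z_i=\sigma^iz_0:i\in\mathbb Z\}$ with $z_0$ not fixed by $\sigma$. Put $\nu_O(F)=\sum_i\operatorname{ord}_{z_i}F$.

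Following [9], an operator
$$L=AT+B+CT^{-1},\qquad A,B,C\in K,\quad AC\ne0,$$
is **exceptional** if, for all large $n$, there is a monic $P_n\in V$ of degree $n$ in $x$ with $LP_n=\lambda_nP_n$. The operators of [1] are exceptional: the formula given there for $P_{\ell,n}$, applied to monic ($q$-)Racah polynomials, makes sense for every $n$.

Next consider the operators $A(T-1)+C(T^{-1}-1)+\gamma$, with $\gamma\in\mathbb C$, such that:

- on (H), $A$ and $C$ are polynomials of degree $\le2$, and $\deg(A-C)\le1$;
- on (qH), $hA$ and $hC$ are polynomials of degree $\le2$, and $(hC)(0)=q\,(hA)(0)$;
- on (W) and (AW), $hA$ is a polynomial of degree $\le4$, and $C=A^\iota$.

These are the difference operators of the ($q$-)Askey scheme [13], with arbitrary complex parameters. They preserve $V$ and do not raise degrees. Such an operator is **classical** if $AC\neq0$ and its eigenvalues on $V$ are not all equal.

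A **Darboux step** replaces $HG+\mu$ by $GH+\mu$. Here $\mu\in\mathbb C$, and $G,H$ are symmetric operators of the form $g_+T^{1/2}+g_-T^{-1/2}$ with $g_\pm\in K^\times$.

### 1.3 New results

**Theorem 1.** *Let $L$ be exceptional on any of the four lattices. There are a classical operator $\hat L$, with monic eigenpolynomials $p_n$, and a nonzero symmetric $Q\in\mathcal D$ such that*
$$LQ=Q\hat L,\qquad Qp_n\in\mathbb C^\times P_n\quad\text{for all large }n .$$
*Up to conjugation by an element of $\mathbb C(x)^\times$, $L$ is reached from a classical operator by finitely many Darboux steps, and every intermediate operator is exceptional.*

*Conversely, every operator reached from a classical one by Darboux steps is exceptional after such a conjugation.*

For the explicit classification, take a quadratic lattice and parameters $a=(a_1,\dots,a_4)$, which are nonzero on (AW). Define the following data.

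| | $hA_a$ | twist of $a_j$ | $r_j(z)$ | $m\in\mathbb Z^4$ is a *relation* if |
|---|---|---|---|---|
| (W) | $\prod_j(z+a_j)$ | $1-a_j$ | $\dfrac{z+1-a_j}{z+a_j}$ | $\sum_j m_ja_j\in\mathbb Z$ |
| (AW) | $\prod_j(1-a_jz)$ | $q/a_j$ | $\dfrac{a_j-qz}{q^{1/2}(1-a_jz)}$ | $\prod_j a_j^{m_j}\in q^{\mathbb Z}$ |

Let $L_a=A_a(T-1)+A_a^\iota(T^{-1}-1)$, with monic eigenpolynomials $p_n(x;a)$. We say that $L$ *has parameters $a$* if $\nu_O(A)=\nu_O(A_a)$ for every orbit $O$. We treat two cases.

- **(G)** There is no nonzero relation.
- **(R)** For an integer $N\ge1$, $a_1+a_2=-N$ on (W), or $a_1a_2=q^{-N}$ on (AW). Every relation is a multiple of $(1,1,0,0)$.

Case (R) is the generic ($q$-)Racah case. In the notation of [1], our parameters are $(a-\frac d2,\frac d2,b-\frac d2,c-\frac d2)$ and $(ad^{-1/2},d^{1/2},bd^{-1/2},cd^{-1/2})$ respectively.

Let $I$ be one of the eight subsets of $\{1,2,3,4\}$ of even size. Let $a^I$ be obtained by twisting the $a_j$ with $j\in I$. Put $r_I=\prod_{j\in I}r_j$, and let $g_I^+=r_Ig_I$. The *seeds*
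$$\varphi_{I,k}=g_I\,\xi,\qquad \xi=p_k(x;a^I),\quad k\ge0,$$
are eigenfunctions of $L_a$.

In case (R), if $I\cap\{1,2\}=\emptyset$ and $k>N$, there is $F\in V$ with $L_{a^I}F=\xi^2$ (see §5). Such a seed has a *companion* $\Theta\varphi_{I,k}$, where
$$\Theta^+-\Theta=\frac{F^+-F}{\xi\xi^+}.$$
An *admissible set* consists of finitely many seeds with distinct eigenvalues, together with the companions of some of them.

**Theorem 2.** *Let $L$ be exceptional, with parameters satisfying (G) or (R). After changing the $a_j$ by integers on (W), or by powers of $q$ on (AW), keeping $N$ fixed, there is an admissible set $\{\psi_1,\dots,\psi_m\}$ such that for all large $n$*
$$P_n=\kappa_n\,c(z)\,\det\big(\psi_i(\sigma^{j-m/2}z)\big)_{i,j=0}^m,\qquad \psi_0=p_n(x;a).\tag{1}$$
*Here $\kappa_n\in\mathbb C^\times$, and $c$ is independent of $n$.*

*Conversely, for every admissible set and a suitable $c$, the right side of (1) gives the eigenpolynomials of an exceptional operator, up to a shift of the index $n$.*

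The functions $g_I$ and $\Theta$ may be treated as formal symbols. Row operations turn the determinant into a rational function times a factor that is absorbed in $c$.

The families of [1] use one seed of one type. Theorem 2 shows that no extra continuous parameters occur generically. Theorem 1 also covers the resonant parameters for which they do occur [6]. We do not determine which families have positive weights.

### 1.4 Method

We show that the nonzero operators in a certain $(\mathbb C[L],\mathbb C[\hat L])$-bimodule have degree bounded below, by counting zeros and poles of their extreme coefficients. This forces an identity from which the intertwiner is read off.

The space $U$ below and the factorization of intertwiners are adapted from [9], which builds on [14]. The identity is a form of the ad-conditions of [15, 11]. Valuations along orbits go back to [16]. The count was suggested by Rains's geometric view of difference equations [17]. No result of these papers is used.

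## 2. The classical model of an exceptional operator

### 2.1 Degree

For $F\in K$, $\deg F$ denotes the order of the pole at $z=\infty$. Let $Q=\sum_{j=-r'}^rc_jT^j\ne0$. There are an integer $\deg Q$ and a function $\chi_Q$ such that
$$Q(z^m+\text{lower terms})=\chi_Q(m)\,z^{m+\deg Q}+\text{lower terms}.$$

- On multiplicative lattices, $\deg Q=\max_j\deg c_j$, and $\chi_Q$ is a nonzero Laurent polynomial in $q^m$.
- On additive lattices, write $Q=\sum_{i=0}^{r+r'}b_i(T-1)^iT^{-r'}$. Then $\deg Q=\max_i(\deg b_i-i)$, and $\chi_Q$ is a nonzero polynomial in $m$.

In particular, a nonzero operator kills no polynomial of large degree.

From now on $L$ is exceptional. The preceding observation shows that $L$ is symmetric, that $\deg L=0$, and that $\lambda_n$ is a nonconstant function of the form
$$\alpha n^2+\beta n+\gamma\qquad\text{or}\qquad \alpha q^n+\beta+\gamma q^{-n}.\tag{2}$$
Hence, for large $n$, $\lambda_n$ differs from every other $\lambda_m$ with $m\ge0$. The same remark shows that classical operators are exceptional.

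On additive lattices, $\deg L\le0$ is equivalent to
$$\deg A,\ \deg C\le2,\qquad\deg(A-C)\le1,\qquad\deg(A+B+C)\le0.\tag{3}$$
There $\chi_L(m)$ equals $m(m-1)[z^2]A+m\,[z](A-C)$ plus a constant, with coefficients taken at $\infty$.

**Lemma 1.** *The $L$-invariant space $U=\{F\in V:L^kF\in V\text{ for all }k\}$ contains a nonzero ideal $f_0V$.*

*Proof.* The space $U$ contains the $P_n$, so it has finite codimension in $V$. Hence the decreasing spaces $U_k=\{F\in V:L^iF\in V\text{ for }i\le k\}$ stabilize, say $U=U_k$. Choose $f_0\in V\setminus\{0\}$ so that the operators $L^if_0$, $i\le k$, have polynomial coefficients (Laurent polynomial on (AW)). They are symmetric, so they preserve $V$. ∎

### 2.2 Local restrictions

An orbit is *special* if the lattice is quadratic and $\iota O=O$. The special orbits are those of the zeros of $h$, and each contains exactly one such zero.

**Lemma 2.** *Suppose that $Q=\sum_{j=-r'}^rc_jT^j$ preserves $V$ and $c_rc_{-r'}\ne0$. On a nonspecial orbit, $\nu_O(c_r)\ge0$ and $\nu_O(c_{-r'})\ge0$. On a special orbit, $r=r'$ and both numbers are at least $-r$.*

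*Proof.* Put $x^{(j)}=x\circ\sigma^j$. The functions $Qx^k=\sum_jc_j(x^{(j)})^k$ have no poles on $O$. Combine them using the coefficients of the polynomial $\prod_{j=-r'}^{r-1}(X-x^{(j)})$. This shows that
$$c_r\prod_{j=-r'}^{r-1}(x^{(r)}-x^{(j)})$$
has no poles on $O$. The factors $x^{(r)}-x^{(j)}$ have no zeros on nonspecial orbits.

On a quadratic lattice $Q$ is symmetric, because $Q-\iota Q\iota$ kills $V$. So $r=r'$. The factors are constant multiples of $2z+r+j$ or of $z-q^{-r-j}z^{-1}$, so their product has $r$ zeros on each special orbit. The argument for $c_{-r'}$ is the same. ∎

**Lemma 3.**

(a) *We have $\nu_O(A),\nu_O(C)\ge0$ on nonspecial orbits, and $\nu_O(A)=\nu_O(C)\ge-1$ on special orbits.*

(b) *On (qH), let $z^{-\omega}s(T)$ be the most singular part of $L$ at $0$. Then $s$ has at least $\omega$ roots in $q^{\mathbb Z}$. The pole orders of $(A,C)$ at $0$ are $(2,2)$, $(1,1)$, $(1,0)$, $(0,1)$ or $(0,0)$, and $\omega$ is the larger entry.*

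*Proof.* (a) Apply Lemma 2 to $L^kf_0$. Its top coefficient has $\nu_O$ equal to $k\nu_O(A)+\nu_O(f_0)$, and similarly for the bottom coefficient. Let $k\to\infty$.

(b) By (a) and $\deg A,\deg C\le0$, neither $A$ nor $C$ vanishes at $0$. Suppose $\omega\ge1$. The set of orders at $0$ of nonzero elements of $U$ contains all large integers. Let $m$ be its least member in a residue class modulo $\omega$. Then $LU\subset U$ forces $s(q^m)=0$. This gives $\omega$ roots. Since $s$ is a combination of $y,1,y^{-1}$, the other assertions follow. ∎

**Lemma 4.** *There is a classical operator $\hat L=\hat AT+\hat B+\hat CT^{-1}$ such that:*

1. *$\nu_O(\hat A)=\nu_O(A)$ and $\nu_O(\hat C)=\nu_O(C)$ for every orbit;*
2. *at each fixed point of $\sigma$, the ratios $\hat A/A$ and $\hat C/C$ equal $1$ in the additive case, and lie in $q^{\mathbb Z}$ in the multiplicative case;*
3. *$\hat L$ has the same eigenvalues $\lambda_n$ as $L$.*

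*Proof.* Start from $A$ and $C$. Moving a zero or pole along its orbit preserves properties 1 and 2. In the multiplicative case, so does multiplication by a power of $q$. By Lemma 3 we can make $h\hat A$ a polynomial in this way. On quadratic lattices take $\hat C=\hat A^\iota$. Otherwise make $h\hat C$ a polynomial too. The degree conditions follow from $\deg L=0$.

Since $\gamma$ is free, it remains to match the nonconstant part of the eigenvalues, and to meet the condition at $0$ on (qH).

*Additive lattices.* If $\deg A\le1$, there is nothing to adjust. If $\deg A=2$, each one-step move changes $[z]\hat A$ by $\pm[z^2]A$. So we can move a zero of $h\hat A$ until $[z]\hat A=[z]A$, and likewise for $C$.

*Multiplicative lattices.* We need $\hat A(\infty)=A(\infty)$ and $\hat C(\infty)=C(\infty)$. These two values are not both zero.

On (AW) we have $\hat C(\infty)=\hat A(0)$. If one value is zero, rescale $\hat A$ by a power of $q$. Otherwise $h\hat A$ has four zeros in $\mathbb C^\times$. Move one of them to correct $\hat A(\infty)/\hat A(0)$, and then rescale.

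On (qH), rescale $\hat A$ and $\hat C$ separately. If $\omega\le1$, both $h\hat A$ and $h\hat C$ vanish at $0$. If $\omega=2$, the ratio of their values at $0$ lies in $q^{\mathbb Z}$ by Lemma 3(b). One of the two polynomials has degree $2$. Move one of its zeros, keeping its leading coefficient, until $(h\hat C)(0)=q(h\hat A)(0)$. ∎

Fix *any* $\hat L$ as in Lemma 4. The *monomial case* is the one in which the lattice is (qH) and $\hat L$ has constant coefficients. There $p_n=z^n$.

**Lemma 5.** *For large $n$, $xp_n=p_{n+1}+b_np_n+u_np_{n-1}$. Outside the monomial case, $u_n\neq0$ for all large $n$.*

*Proof.* Up to affine changes, the continuous Hahn, Wilson, big $q$-Jacobi and Askey–Wilson operators are dense in the four spaces of operators listed in §1.2. Their eigenpolynomials satisfy three-term recurrences [13, §§9.4, 9.1, 14.5, 14.1]. For large $n$, the polynomials $p_{n-1},p_n,p_{n+1}$ depend continuously on the operator near $\hat L$. This gives the recurrence.

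Suppose $u_n=0$ for infinitely many $n$. For these $n$, $p_{n+1}=(x-b_n)p_n$. Eliminating $p_n^-$ from the two eigenvalue equations gives
$$\hat A\,(x^+-x^-)\frac{p_n^+}{p_n}=\lambda_{n+1}(x-b_n)-\lambda_n(x^--b_n)-\hat B\,(x-x^-).$$
The function $p_n^+/p_n$ is finite and nonzero at the fixed points of $\sigma$. So its pole divisor is bounded independently of $n$. Eliminating $p_n^+$ instead bounds its zero divisor.

Hence, for some $m$ and infinitely many $n$, the divisor of $p_n/p_m$ is $\sigma$-invariant. Since $p_n/p_m$ is a nonconstant function of $x$, the lattice is (qH) and $p_n=z^{n-m}p_m$. If $\hat L$ had a pole at $0$, with most singular part $z^{-\omega}s(T)$, then $s$ would vanish at the infinitely many points $q^{\operatorname{ord}_0p_n}$. So $\hat L$ has no pole at $0$, and we are in the monomial case. ∎

## 3. A lower bound for degrees

### 3.1 Powers of $L$ along an orbit

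Fix an orbit. For $F\in K$, let $F_i\in\mathbb C((\delta))$ be $F(z_i+\delta)$ in the additive case and $F(z_ie^\delta)$ in the multiplicative case. Let $v$ be the $\delta$-adic valuation, and let $\mathcal O=\mathbb C[[\delta]]$. An operator $Q=\sum c_jT^j$ becomes a banded matrix with entries $Q_{i,i+j}=(c_j)_i$. This correspondence respects products.

**Lemma 6.** *Suppose that $\nu_+=\nu_O(A)$ and $\nu_-=\nu_O(C)$ are nonnegative. There are a finite interval $\Omega\subset\mathbb Z$ and a constant $c\ge0$ such that, for all $k\ge0$, the valuation of $(L^k)_{ij}$ is at least:*

- *$-c$ for all $i,j$;*
- *$0$ if $i,j\notin\Omega$;*
- *$\nu_+$ if $i<\Omega<j$, and $\nu_-$ if $j<\Omega<i$.*

*Proof.* Choose $\Omega$ so that its interior contains the indices of all zeros and poles of $A,C,f_0$ and all poles of $B$. If $O$ is special, take $\Omega$ to be $\iota$-symmetric. For a finite interval $J$, let $L_J$ be the corresponding principal submatrix and put $D_J=\det(\lambda-L_J)$. We first show that
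$$D_J\in\mathcal O[\lambda]\qquad\text{whenever }J\supset\Omega.\tag{4}$$

Let $J\supset\Omega$, with $J$ symmetric if $O$ is special. Let $\Lambda\subset\mathcal O^J$ be the $\mathcal O$-span of the vectors $(F_i)_{i\in J}$ with $F\in U$. It has full rank, by the Vandermonde determinant applied to the elements $f_0x^k$. So $\Lambda\supset\delta^M\mathcal O^J$ for some $M$.

The values of $x$ at the two neighbours of $J$ are not roots of $f_0$, and they differ from the values of $x$ on $J$. Given $F\in U$, the Chinese remainder theorem provides $\tilde F\in F+f_0V$ that agrees with $F$ to high order on $J$ and vanishes to high order at both neighbours. Then
$$L_J(F_i)_{i\in J}\equiv((L\tilde F)_i)_{i\in J}\pmod{\delta^M}.$$
Thus $L_J\Lambda\subset\Lambda$, so $D_J\in\mathcal O[\lambda]$. This proves (4) for nonspecial orbits.

For a special orbit, write $\Omega=[a+1,b-1]$. The Desnanot–Jacobi identity gives
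$$D_{[a,b-1]}D_{[a+1,b]}=D_{[a,b]}D_{[a+1,b-1]}+\prod_{i=a}^{b-1}A_iC_{i+1}.$$
The last product has valuation $\nu_++\nu_-\ge0$, so the right side is integral. Both factors on the left are monic, so both are integral by Gauss's lemma. The three-term recurrences for $D_J$ in either endpoint have integral coefficients outside $\Omega$. They now give (4) for every $J\supset\Omega$.

These recurrences also bound the valuations of the coefficients of all $D_J$ from below, uniformly in $J$. If $J$ is disjoint from $\Omega$, then $D_J$ is clearly integral.

Finally, take a very large interval $[a,b]$. For $i\le j$, the entry $(L^k)_{ij}$ is the coefficient of $\lambda^{-k-1}$ in
$$\big((\lambda-L_{[a,b]})^{-1}\big)_{ij}=A_i\cdots A_{j-1}\,\frac{D_{[a,i-1]}D_{[j+1,b]}}{D_{[a,b]}}.$$
For $i>j$ there is the analogous formula with $C_{j+1}\cdots C_i$. Since $1/D_{[a,b]}\in\mathcal O[[\lambda^{-1}]]$, all the bounds follow. ∎

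### 3.2 The bimodule

Let $\Sigma$ be the finite set of orbits that are special, or contain a zero of $A$ or $C$, or contain a pole of a coefficient of $L$ or $\hat L$. For each $O\in\Sigma$ with $\nu_\pm\ge0$, choose $\Omega$ and $c$ as in Lemma 6 that serve for both $L$ and $\hat L$.

Choose a monic $f\in f_0V$ that vanishes to order at least $2c+\nu_++\nu_-$ at all these points $z_i$, $i\in\Omega$. On (qH), also make $f$ divisible by a high power of $z$. That power depends only on $L$ and $\hat L$, and is specified in Step 3 below. Let $d$ be the degree of $f$ in $x$. Fix $m\ge0$ and put
$$Q_0=\begin{cases}z^{-d}f&\text{in the monomial case},\\ f\hat L^mf&\text{otherwise},\end{cases}\qquad \mathcal B=\operatorname{span}_{\mathbb C}\{L^kQ_0\hat L^l:k,l\ge0\}.$$
Outside the monomial case, every element of $\mathcal B$ maps $V$ into $U$.

**Proposition 7.** *The degrees of the nonzero elements of $\mathcal B$ are bounded below.*

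*Proof.* Let $Q=\sum_{j=-r'}^rc_jT^j\in\mathcal B$ with $c_rc_{-r'}\ne0$. Put $\ell=r+r'$ and
$$\pi=c_r\,c_{-r'}\,A^{-r}C^{-r'}\in K^\times.$$
We estimate the divisor of $\pi$. Below, $O(1)$ stands for a constant independent of $Q$. Note that $\deg Q\le\deg Q_0$.

**Step 1: orbits.** If $O\notin\Sigma$, then $\pi$ has no poles on $O$. If $O$ is special with $\nu_\pm=-1$, then $\nu_O(\pi)\ge0$ by Lemma 2.

On the remaining orbits of $\Sigma$, the entries of $Q$ obey the bounds of Lemma 6 with $3c$ in place of $c$. To see this, consider a term
$$(L^k)_{ia}\,f_a\,(\hat L^m)_{ab}\,f_b\,(\hat L^l)_{bj}.$$
An intermediate index in $\Omega$ costs at most $2c$, and $f$ restores at least $2c+\nu_++\nu_-$. If no intermediate index is in $\Omega$ and $i,j$ lie on opposite sides of $\Omega$, one of the three matrix entries crosses $\Omega$ in the same direction. The monomial case is the same, with one intermediate index.

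In the sum $\nu_O(c_r)=\sum_iv(Q_{i,i+r})$, at most $2|\Omega|$ terms are therefore negative, and at least $r-|\Omega|$ terms are $\ge\nu_+$. Hence $\nu_O(c_r)\ge r\nu_+-O(1)$. Similarly $\nu_O(c_{-r'})\ge r'\nu_--O(1)$. Thus
$$\sum_O\nu_O(\pi)\ge-O(1).\tag{5}$$

For the next two steps, fix a fixed point of $\sigma$ and let $\omega(F)$ be the pole order of $F$ there. Put
$$e_\theta(Q)=\max_j\big(\omega(c_j)+j\theta\big).$$
This is subadditive on products. Let $S_\theta(y)=\sum\operatorname{lc}(c_j)y^j$, summed over the $j$ attaining the maximum. Here $\operatorname{lc}$ is the leading coefficient at the fixed point.

**Step 2: the point $\infty$ on multiplicative lattices.** One of $\deg A,\deg C$ is zero, say $\deg A$; the other case is symmetric. For $\theta=\deg C$ we have $e_\theta(L)\le0$ and $e_\theta(\hat L)\le0$. Hence $e_\theta(Q)\le O(1)$, and so $\deg c_{-r'}\le r'\deg C+O(1)$. Also $\deg c_r\le\deg Q$. Therefore
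$$\operatorname{ord}_\infty\pi\ge-\deg Q-O(1).\tag{6}$$
On (AW), symmetry gives $\operatorname{ord}_0\pi=\operatorname{ord}_\infty\pi$.

**Step 3: the point $\infty$ on additive lattices, and the point $0$ on (qH).** Put $\Delta=\deg Q$ in the first case and $\Delta=0$ in the second. We claim that
$$\omega(\pi)\le\Delta+O(1).\tag{7}$$
By (3), Lemma 3 and the nonconstancy of $\lambda_n$, the pair $(\omega(A),\omega(C))$ is $(2,2)$, $(1,1)$, $(1,0)$ or $(0,1)$. On (qH) it may also be $(0,0)$.

In the case $(0,0)$ we have $e_0(Q)\le O(1)$, which gives (7).

In the case $(2,2)$ it suffices to show $e_0\le\ell+\Delta$. On additive lattices this follows from the formula for $\deg Q$. On (qH), $QV\subset V$ forces $S_0(q^n)=0$ for $0\le n<e_0$, so $e_0\le\ell$.

In the other three cases, put $\theta=\omega(C)-\omega(A)$. It suffices to prove
$$e_0+e_\theta\le\ell+\Delta+O(1).\tag{8}$$
Indeed, $e_0+e_\theta$ exceeds $\omega(c_r)+\omega(c_{-r'})$ by at least $0$, $r$ or $r'$ when $\theta=0$, $1$ or $-1$ respectively.

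We prove (8) by counting roots with multiplicity. The Laurent polynomial $S_0$ has at most $\ell$ nonzero roots. If $\theta\ne0$, the exponents of $S_0$ and $S_\theta$ lie in two subintervals of $[-r',r]$ with at most one common point. In that case $S_0$ and $S_\theta$ *together* have at most $\ell$ nonzero roots.

*Additive lattices.* The expansion of $Q$ in powers of $T-1$ shows that $S_0$ vanishes at $1$ to order at least $e_0-\deg Q$.

Let $\kappa z^\theta$ be the leading term of $C/A$. If $\theta=0$, then $\kappa\ne1$, because $\deg(A-C)=1$. Let $\Phi$ be the automorphism of $\mathcal D$ that fixes $K$ and sends $T$ to $\kappa z^\theta T$. It interchanges the leading terms of the two outer coefficients of $L$, and likewise for $\hat L$. By (3), $\Phi(L)$ and $\Phi(\hat L)$ have degree $\le0$. Hence $\deg\Phi(Q)\le O(1)$.

Applying the first observation to $\Phi(Q)$ shows that $S_\theta$ vanishes at $\kappa$ to order at least $e_\theta-O(1)$. This proves (8).

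*The lattice (qH).* The polar parts of $L$ and $\hat L$ are $z^{-1}s(T)$ and $z^{-1}\hat s(T)$. Both $s$ and $\hat s$ have a root in $q^{\mathbb Z}$. By property 2 of Lemma 4, their multisets of nonzero roots therefore agree modulo $q^{\mathbb Z}$. Let $k_0$ be the number of these roots. Thus $k_0=2$ if $\theta=0$, and $k_0=1$ otherwise. We claim that
$$S_0\text{ has at least }k_0e_0-O(1)\text{ nonzero roots.}\tag{9}$$

Choose a representative $y_0$ of each class of roots. Choose $w$ so that every root of $s$ and $\hat s$ has the form $y_0q^n$ with $|n|\le w$. We require $z^{2w+1}\mid f$.

Let $t$ be an indeterminate. Let operators, expanded at $0$, act on symbols $[n]$, $n\in\mathbb Z$, by
$$z[n]=[n+1],\qquad T[n]=tq^n[n].$$
The coefficient of $[n-e_0]$ in $Q[n]$ is $S_0(tq^n)$.

For a word $L^kf\hat L^mf\hat L^l$, this coefficient is a finite sum over paths, with weights that are Laurent polynomials in $t$. A letter $L$ or $\hat L$ lowers the level by at most one. A step down from level $n'$ has weight $s(tq^{n'})$ or $\hat s(tq^{n'})$. A letter $f$ raises the level by more than $2w$.

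Let $w<n<e_0-w$. Consider the part of a path that ends at its first visit below $-w$ and starts at the last preceding visit above $w$. It contains no letter $f$, so it uses only $L$ or only $\hat L$. It steps down from every level in $[-w,w]$. Its weight therefore vanishes at $t=y_0$ to order at least the number of roots of $s$ in the class of $y_0$. So $S_0$ vanishes to that order at $y_0q^n$ for every such $n$. This proves (9).

For $\theta=0$, (9) gives (8).

For $\theta\ne0$, apply the automorphism $\Phi$ that fixes $K$ and sends $T$ to $z^{-\theta}T$. Then $\Phi(L)$ and $\Phi(\hat L)$ again have simple poles. Their polar parts have one nonzero root each, and these roots agree modulo $q^{\mathbb Z}$. Indeed, in the case $(1,0)$ the root for $\Phi(L)$ is
$$-qC(0)/\operatorname{Res}_0B\ \in\ q^{\mathbb Z}\,C(0)/\operatorname{Res}_0A,$$
and the case $(0,1)$ is symmetric. Take $w$ large enough for this pair too. Then (9) applies to $\Phi(Q)$, and shows that the exponents of $S_\theta$ span an interval of length at least $e_\theta-O(1)$. Together with (9) for $Q$, this gives (8). So (7) holds in all cases.

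**Step 4.** The divisor of $\pi$ has degree zero. By (5)–(7),
$$0\ge-\deg Q-O(1),$$
with $2\deg Q$ in place of $\deg Q$ on (AW). ∎

## 4. Proof of Theorem 1

### 4.1 The intertwiner

Fix a large $n_0$. The space $U$ is the direct sum of the lines $\mathbb CP_n$, $n\ge n_0$, and the $L$-invariant subspace of its elements of degree $<n_0$. For $F\in U$, let $\langle F\rangle_n$ be the coefficient of $P_n$.

We first arrange that $\langle Q_0p_n\rangle_n\ne0$ for infinitely many $n$. In the monomial case this coefficient is $1$. Otherwise, Lemma 5 gives, for large $n$,
$$fp_n=\sum_{|j|\le d}\gamma_{n,j}\,p_{n+j},\qquad\gamma_{n,-d}=u_n\cdots u_{n-d+1}\ne0.$$
Consequently
$$\langle f\hat L^mfp_n\rangle_n=\sum_{|j|\le d}\gamma_{n,j}\,\langle fp_{n+j}\rangle_n\,\lambda_{n+j}^m.$$
Here $\langle fp_{n-d}\rangle_n=1$, and the $\lambda_{n+j}$ are distinct. By the Vandermonde determinant, the sum is nonzero for some $m\le2d$. Fix an $m$ that works for infinitely many $n$.

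By (2), both $\lambda_{n+j}+\lambda_{n-j}$ and $\lambda_{n+j}\lambda_{n-j}$ are polynomials in $\lambda_n$. So there are $R_j\in\mathbb C[X,Y]$ with
$$R_j(X,\lambda_n)=(X-\lambda_{n+j})(X-\lambda_{n-j}).$$
Let $X$ act on $\mathcal B$ as left multiplication by $L$, and $Y$ as right multiplication by $\hat L$. For an integer $J\ge2d$, define
$$Q=R_1R_2\cdots R_J\cdot Q_0\in\mathcal B .$$
Then
$$\langle Qp_n\rangle_n=\langle Q_0p_n\rangle_n\prod_{0<|j|\le J}(\lambda_n-\lambda_{n+j}),$$
so $Q\ne0$. On the other hand, $Q_0p_n\in U$ has degree at most $n+2d$ in $x$. Hence, for large $n$,
$$(LQ-Q\hat L)p_n=\prod_{|j|\le J}(L-\lambda_{n+j})\,Q_0p_n$$
has degree less than $n-J$.

So $LQ-Q\hat L\in\mathcal B$ is zero or has degree less than $-J$. For large $J$, Proposition 7 forces $LQ=Q\hat L$. For large $n$, $Qp_n$ is a nonzero polynomial eigenfunction of $L$ with eigenvalue $\lambda_n$. It is therefore a multiple of $P_n$.

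### 4.2 Factorization into Darboux steps

Suppose $LQ=QL'$, where $L'$ is exceptional and $Q$ is a symmetric element of $\mathcal D$ or $T^{1/2}\mathcal D$ of positive order. Let $\mathcal I$ be the left ideal $\mathcal DQ$ or $\mathcal DT^{1/2}Q$ respectively.

Right multiplication by $L'$ is a $K$-linear endomorphism of the finite-dimensional space $\mathcal D/\mathcal I$. It commutes with $T$, so its characteristic polynomial has $\sigma$-invariant, hence constant, coefficients. Let $\mu$ be a root. Then $\mathcal I+\mathcal D(L'-\mu)$ is a proper left ideal, with a generator of order $2$ or $1$.

If the order is $2$, then $Q=Q'(L'-\mu)$, and $Q'$ is a symmetric intertwiner of smaller order.

If the order is $1$, write the generator as $T-\rho$. Put $\tilde\rho=\rho\circ\sigma^{-1/2}$ and $G=g(T^{1/2}-\tilde\rho\,T^{-1/2})$, with $g\in K^\times$. On a quadratic lattice the ideal is $\iota$-stable, so
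$$\rho^\iota\rho^-=1,\qquad\text{equivalently}\qquad\tilde\rho\,\tilde\rho^{\,\iota}=1.\tag{10}$$
By Hilbert's Theorem 90 we can then choose $g$ with $g^\iota=-\tilde\rho g$, which makes $G$ symmetric. On every lattice, multiplying $g$ by a suitable element of $V$ gives $GV\subset V$.

Now $L'=HG+\mu$ and $Q=Q'G$, with $H$ and $Q'$ symmetric. The operator $L''=GH+\mu$ satisfies $L''G=GL'$, so it is exceptional by §2.1. Also $LQ'=Q'L''$, and $Q'$ has smaller order than $Q$.

Start with $L'=\hat L$ and repeat. We end with an intertwiner $cT^j$ of order zero. On quadratic lattices, symmetry gives $j=0$ and $c\in\mathbb C(x)$. On the other lattices we conjugate the whole chain by $T^j$, which preserves the class of classical operators.

For the converse, let $G_k\cdots G_1$ be the composite of the factors in a chain. Multiply it on the left by an element of $V$ that clears its denominators. By §2.1 it then sends $p_n$, for large $n$, to a polynomial eigenfunction of degree $n+\text{const}$. ∎

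## 5. Proof of Theorem 2

### 5.1 Three identities

*Twisting.* We have $r_j^\iota r_j^-=1$. On (W), $r_j(-\frac12)=-1$. On (AW), $r_j(\pm q^{-1/2})=\mp1$. For even $I$, the function $E=A_a(r_I-1)$ therefore has no poles on orbits except for simple ones at the fixed points of $\iota$. These cancel in $E+E^\iota$, which is also bounded at the fixed points of $\sigma$. So $E+E^\iota$ is constant. Since $A_ar_I$ is a constant multiple of $A_{a^I}$, we obtain
$$g_I^{-1}L_ag_I=\kappa_IL_{a^I}+\text{const},\qquad\kappa_I\ne0.\tag{11}$$

*Norms.* Suppose $(1,1,1,1)$ is not a relation. By [13, §§9.1, 14.1], the recurrence coefficient $u_n$, $n\ge1$, is a nonzero multiple of
$$\prod_{i<j}(a_i+a_j+n-1)\quad\text{on (W)},\qquad\prod_{i<j}(1-a_ia_jq^{n-1})\quad\text{on (AW)}.$$
The space $L_aV$ is spanned by the $p_n$ with $n\ge1$, and the coefficient of $p_0$ in $p_k^2$ is $u_1\cdots u_k$. Thus
$$p_k^2\in L_aV\iff u_1\cdots u_k=0.\tag{12}$$
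In particular, the companions of §1.3 exist.

*The Racah grid.* In case (R), let $z_0$ be the zero of $A_a$ belonging to $a_1$. Then $A_a^\iota$ vanishes at $z_{-N}$. A telescoping product gives
$$g^+/g=r_{\{1,2\}},\qquad\text{where }g=\prod_{i=-N}^0\big(x-x(z_i)\big).\tag{13}$$

### 5.2 Reduction to a Riccati equation

By Lemma 4, after an affine change of $L$ we may take $\hat L=L_a$, with the $a_j$ shifted as in the theorem. In case (R), shifting $a_1$ and $a_3$ in opposite directions restores the given $N$ without changing the eigenvalues. From now on, $A$ and $C$ denote $A_a$ and $A_a^\iota$.

Take $Q$ from §4.1 and remove all right factors $L_a-\mu$. Decompose $M=\mathcal D/\mathcal DQ$ into the generalized eigenspaces $M_\mu$ of right multiplication by $L_a$. Let $\varepsilon$ act on $M_\mu$ as right multiplication by $L_a-\mu$.

By §4.2, $M_\mu/\varepsilon M_\mu$ has dimension one. So $M_\mu$ is free of rank one over $K[\varepsilon]/(\varepsilon^{n_\mu})$ for some $n_\mu\ge1$, generated by the image $e_\mu$ of $1$. Write $Te_\mu=\rho_\varepsilon e_\mu$. The equation $L_ae_\mu=(\mu+\varepsilon)e_\mu$ becomes
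$$A(\rho_\varepsilon-1)+C(1/\rho_\varepsilon^--1)=\mu+\varepsilon.\tag{14}$$
The reduction $\rho$ of $\rho_\varepsilon$ modulo $\varepsilon$ satisfies (10). We determine $\rho$ first, and then $n_\mu$.

### 5.3 The function $\rho$ comes from a seed

On each orbit choose nonzero $\phi_i\in\mathbb C((\delta))$ with $\phi_{i+1}=\rho_i\phi_i$. Then
$$A_i(\phi_{i+1}-\phi_i)+C_i(\phi_{i-1}-\phi_i)=\mu\phi_i.\tag{15}$$
Put $v_i=v(\phi_i)$ and $w_i=\min(v_i,v_{i+1})$. By (15), the difference $w_i-w_{i-1}$ is:

- $0$ if $A_i$ and $C_i$ are units;
- $0$ or $-1$ at a zero of $A$;
- $0$ or $1$ at a zero of $C$.

Here we use that, under (G) or (R), these zeros are simple, distinct, and lie on nonspecial orbits.

Let $I$ be the set of $j$ for which $w$ drops at the zero of $A$ belonging to $a_j$. By (10), $w$ rises exactly at the mirror images of these zeros. On a nonspecial orbit, put $\bar v_i=\max(w_{i-1},w_i)$. Then $\bar v_{i+1}-\bar v_i=\operatorname{ord}_{z_i}r_I$.

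On a special orbit, $v_i$ is $\iota$-symmetric by (10). The $w_i$ are then all equal, except possibly when $\iota z_i=z_{i+1}$. Let $\bar v_i$ be their common value.

In all cases the numbers $m_i=v_i-\bar v_i$ are nonnegative and almost all zero. They define an $\iota$-invariant divisor.

At a fixed point $z_0$ of $\iota$, the multiplicity $m_0$ is even. Indeed, if $m_0>0$ then $m_1=0$, so $E=A(\rho-1)$ has a pole of order $m_0+1$. The equation $E+E^\iota=\mu$ forces this order to be odd.

Hence the divisor is the zero divisor of a monic $\xi\in V$. The functions $\rho$ and $r_I\xi^+/\xi$ have the same orders on all orbits. On (AW), equation (14) forces $\rho$ to be finite and nonzero at $\infty$. So on both lattices
$$\rho=\kappa\,r_I\,\xi^+/\xi,\qquad\kappa\in\mathbb C^\times.$$
On (W), the leading term of (14) at $\infty$ gives $\kappa+\kappa^{-1}=2$, so $\kappa=1$.

Now let $z_0$ be $-\frac12$ on (W), or $\pm q^{-1/2}$ on (AW), so that $\iota z_0=z_1$. By (10), $\kappa r_I(z_0)=\pm1$. Suppose the value is $-1$. Then $\rho(z_0)=-(-1)^{m_0}$. At $z_0$, $A$ has a simple pole and $C$ is a unit. Compare the two terms on the left of (14).

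- If $m_0=0$, only the first term has a pole.
- If $m_0>0$, then $m_{-1}=0$, so the second term has a pole of order $m_0$. The first has at most a simple pole, and none if $m_0=1$.

Both cases are impossible. So $\kappa r_I(z_0)=1$ at each of these points. It follows that $\kappa=1$ and $|I|$ is even. By (11), $\xi=p_k(x;a^I)$ for some $k$, so $\rho=\varphi_{I,k}^+/\varphi_{I,k}$.

In case (R), identity (13) lets us assume that $I\not\supset\{1,2\}$.

### 5.4 Multiplicity two

Conjugate by $g_I$, rescale $\varepsilon$, and rename $a^I$ as $a$. Now $\rho=\xi^+/\xi$ with $\xi=p_k(x;a)$.

Suppose $n_\mu\ge2$, and write
$$\rho_\varepsilon\equiv\rho\Big(1+\varepsilon\frac{Z}{\xi\xi^+}\Big)\pmod{\varepsilon^2},\qquad Z\in K.$$
Then (14) gives
$$AZ-CZ^-=\xi^2.\tag{16}$$
This has at most one rational solution, because $\nu_O(A)\ne\nu_O(C)$ on the orbit belonging to $a_3$. Since $-(Z^\iota)^+$ is also a solution, $Z=-(Z^\iota)^+$.

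The function $Z$ has no poles on orbits. Indeed, $Z_i$ is regular for large $|i|$. By (16), regularity passes from $Z_{i-1}$ to $Z_i$ unless $A$ has a zero or $C$ a pole at $z_i$. It passes from $Z_i$ to $Z_{i-1}$ unless $C$ has a zero or $A$ a pole there. On an orbit with obstacles of both kinds, the obstacle to passing leftwards is at or to the left of the obstacle to passing rightwards. So every index is reached from one side.

Thus $Z$ is a polynomial on (W), or a Laurent polynomial on (AW). Its antisymmetry means exactly that $Z=F^+-F$ for some $F\in V$. Equation (16) now reads $L_aF=\xi^2$. By (12), we are in case (R), with $I\cap\{1,2\}=\emptyset$ and $k>N$. Modulo $\varepsilon^2$, $\rho_\varepsilon$ is the shift ratio of $(1+\varepsilon\Theta)\xi$. This gives the companion.

### 5.5 Multiplicity three is impossible

Continue in this situation, on the orbit where $A(z_0)=C(z_{-N})=0$. By (11) and (13), $\xi=g\tilde\xi$, where $\tilde\xi=p_{k-N-1}(x;\tilde a)$ and $\tilde a=a^{\{1,2\}}$. In particular $\xi(z_0)=0$. Moreover $\xi(z_1)\ne0$, since otherwise the difference equation would make $\xi$ vanish at all $z_i$ with $i\ge0$.

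*We claim that $Z(z_0)\ne0$.* Suppose not. A nonzero constant multiple of $\tilde Z=Z/(gg^+)$ solves (16) for $\tilde a$ and $\tilde\xi$. This function is regular at $z_i$ for $i\ge0$. On this orbit $A_{\tilde a}^\iota$ vanishes only at $z_1$, so regularity passes to all $i<0$. By antisymmetry, $\tilde Z$ is regular on the mirror orbit too, and it has no poles on other orbits. As in §5.4, this gives $\tilde\xi^2\in L_{\tilde a}V$. That contradicts (12), because $\tilde a_1+\tilde a_2=N+2$ on (W) and $\tilde a_1\tilde a_2=q^{N+2}$ on (AW).

Now suppose $n_\mu\ge3$, and work over $R=\mathbb C[\varepsilon]/(\varepsilon^3)$. Choose units $\phi_i\in R((\delta))$ with successive ratios given by $\rho_\varepsilon$. Normalize them so that $\phi_i\equiv\xi_i\pmod\varepsilon$ and $\phi_i\in R[[\delta]]$ for $i\ll0$. They satisfy (15) with $\mu+\varepsilon$ in place of $\mu$.

Running this recurrence rightwards gives $\phi_i\in R[[\delta]]$ for $i\le0$, and $A_0\phi_1\in R[[\delta]]$. Let $\beta\in R$ be the value of $A_0\phi_1$ at $\delta=0$.

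Running it leftwards from $i\gg0$ shows that $(\phi_0,\phi_1)$ is proportional to a unimodular vector of $R[[\delta]]^2$. Since $\xi(z_0)=0\ne\xi(z_1)$, the second entry of that vector is a unit. Hence $\tau=\phi_0/\phi_1$ lies in $R[[\delta]]$. Moreover
$$\tau\equiv\xi_0/\xi_1-\varepsilon Z_0/\xi_1^2\pmod{\varepsilon^2},$$
so $\tau(0)$ is $\varepsilon$ times a unit, by the claim.

The series $\tau\cdot A_0\phi_1=A_0\phi_0$ vanishes at $\delta=0$. Hence $\tau(0)\beta=0$, and so $\beta\in\varepsilon^2R$.

Reduce modulo $\varepsilon^2$. Then $\beta=0$, so $\phi_1$ is regular, and it is a unit. Therefore $\phi_0(0)=\tau(0)\phi_1(0)\neq0$.

But $\beta=0$ also means that the vector $(\phi_i(0))_{-N\le i\le0}$ is killed by $\Gamma-\mu-\varepsilon$, where $\Gamma$ is the matrix of $L_a$ on the grid $z_{-N},\dots,z_0$. The restrictions of $p_0,\dots,p_N$ form an eigenbasis of $\Gamma$. Their eigenvalues differ from $\mu$, since $k>N$. So the vector is zero, a contradiction.

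### 5.6 Conclusion

We have shown that the annihilator of each $e_\mu$ is the annihilator of one seed, or of one seed and its companion. These functions form an admissible set of size $m=\dim_KM$, and $\mathcal DQ$ is their common annihilator.

Any $m$ consecutive shifts of $1$ form a $K$-basis of $M$. So the $m\times m$ Casoratian of the set is nonzero. By Cramer's rule, $Q$ is the determinant operator in (1), up to a left factor. This proves (1).

Conversely, an admissible set defines modules $M_\mu$ as above, with distinct $\mu$. Polynomials in $L_a$ separate the summands, so $\sum e_\mu$ generates $\bigoplus M_\mu$. Its annihilator has a generator of order $m$. This annihilator is stable under $\iota$ and under right multiplication by $L_a$.

Shift the generator so that its exponents run from $-m/2$ to $m/2$. As in §4.2, choose a left factor that makes it symmetric and clears its denominators. The resulting operator $Q$ preserves $V$, is given by the determinant in (1), and satisfies $QL_a=LQ$ for a second-order operator $L$. By §2.1, $Qp_n$ has degree $n+\text{const}$ for large $n$. So $L$ is exceptional. ∎
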